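# The second-order term in decentralized sequential multihypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Mei found the leading term, of order $c\log(1/c)$, of the Bayes risk for sequentially testing $M\ge3$ hypotheses from adaptively quantized data at sampling cost $c$. We determine the next term. For every model with finite second moments we find the exact coefficient of $c\sqrt{\log(1/c)}$. Under nondegeneracy conditions the second term is instead a multiple of $c\log\log(1/c)$. We find that multiple and construct a test within $O(c)$ of the Bayes risk. When the multiple is positive, tests with a bounded number of stages lose a power of $\log(1/c)$. Wang and Mei's symmetric Gaussian example is of this kind.

## 1. The problem and previous results

We use the model of [1]. Finitely many sensors observe data that are i.i.d. in time and independent across sensors, under one of $M$ distinct laws $P_m$. At each time the fusion center uses the past messages to choose a quantizer for each sensor. The quantizer maps the current observation into a fixed finite alphabet of size at least 2. The center stops at a time $N$ and announces $\hat m$. With priors $\pi_m>0$ and losses $\omega_{jm}>0$, the risk is
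$$\mathcal R=c\sum_m\pi_mE_mN+\sum_{j\ne m}\pi_j\omega_{jm}P_j(\hat m=m).$$
Let $\mathcal R^*(c)$ be its infimum, and put $L=\log(1/c)$. Randomization does not change $\mathcal R^*$, since the random seed can be fixed. We allow it, and reveal all random choices to the center.

Assumption $(A_p)$ says that the laws of one vector of raw observations are mutually absolutely continuous, and $E_m|\log(dP_m/dP_j)|^p<\infty$ for all $m,j$.

**What was known.**

- Under $(A_1)$, Wang and Mei [1] proved $\mathcal R^*\sim cL\sum_m\pi_m/I_m$, where $I_m$ is the maximin information. A two-stage test attains this. They asked for higher-order optimality and expected it to require more than two stages.
- First-order results for general adaptive designs go back to Chernoff [2]; see also [3,4]. Degenne and Serré [5, Open question 7.1] list the second-order term under adaptive design as open, in a setting that includes composite hypotheses.
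- With no choice of experiment, Lorden [6] obtained tests within $o(c)$ of the Bayes risk. In that setting, ties between alternatives produce a $\sqrt L$ term in the sample size [7,8].
- With finitely many experiments, Keener [9] and Lalley and Lorden [10] studied second-order efficiency through the problem of steering a random walk into an orthant. This gives $O(c)$-optimal procedures in nondegenerate cases.

To my knowledge, neither the general $\sqrt L$ coefficient under adaptive design nor the $\log L$ term caused by a continuum of experiments was known.

**Ideas used.** The orthant formulation is from [9,10], and following the most likely hypothesis is from [2]. Controlled diffusions appear in second-order feedback coding [11]. A logarithmic gap to a deterministic relaxation appears in dynamic pricing [12]. The lower bound in Section 5.2 is in the spirit of martingale duality [13].

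## 2. Results

An *experiment* $e$ is a finite mixture of vectors of deterministic quantizers, with the draw known to the center. Fix a hypothesis $m$. We suppress it from the notation and work under $P_m$ unless stated otherwise.

Let $d=M-1$. Let $\xi\in\mathbb R^d$ be the vector of log-likelihood ratios of $m$ against each $j\ne m$ from one use of $e$. Vector inequalities are coordinatewise. Put
$$\mu(e)=E\xi,\qquad Q(e)=E\xi\xi^\top,\qquad \mathcal P=\{(\mu(e),Q(e))\},\qquad I=\max_e\min_j\mu_j(e).$$
Call $e$ *maximin* if $\mu(e)\ge I\mathbf 1$. Define
$$h(\lambda)=\max_e\lambda\cdot\mu(e),\qquad \Lambda=\{\lambda\ge0:h(\lambda)\le1\},\qquad \Lambda^*=\{\lambda\in\Lambda:\lambda\cdot\mathbf 1=1/I\}.$$
Up to scale, $\Lambda^*$ is the set of least favorable mixtures of alternatives.

### The square-root term

Let $\sigma(y)=\max_{\lambda\in\Lambda^*}\lambda\cdot y$. Let $\Pi_0$ be the orthogonal projection onto the span of $\Lambda^*-\Lambda^*$. Set
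$$\kappa=\inf E\,\sigma\Big(\int_0^1(\Pi_0Q_t\Pi_0)^{1/2}\,dB_t\Big).$$
Here $B$ is a Brownian motion on any filtered space. The infimum is over progressively measurable controls $(\mu_t,Q_t)\in\mathcal P$ with $\int_0^1\mu_t\,dt\ge I\mathbf 1$ almost surely.

**Theorem 1.** For every model satisfying $(A_2)$,
$$\mathcal R^*(c)=c\sum_m\pi_m\Big[\frac L{I_m}+\kappa_m\sqrt{\frac L{I_m}}\Big]+o(c\sqrt L).$$
The coefficient has a closed form in two cases.

(a) If $\Pi_0Q(e)\Pi_0$ is the same matrix $\Sigma$ for all maximin $e$, then $\kappa=E\sigma(\zeta)$ with $\zeta\sim N(0,\Sigma)$.

(b) If $\Lambda^*$ is a segment $[\lambda^0,\lambda^1]$, possibly a point, then $\kappa=\sqrt{v/(2\pi)}$. Here $v$ is the minimum of $E((\lambda^1-\lambda^0)\cdot\xi)^2$ over maximin experiments. This covers all models with $M=3$.

### The logarithmic term

Take $\lambda^*\in\Lambda^*$ with support $J$, and experiments $a_1,\dots,a_s$ with moments $(\mu^i,Q^i)$. Regard $\mathbb R^J$ as a subspace of $\mathbb R^d$. Write $\mu(w)=\sum w_i\mu^i$ and $Q(w)=\sum w_iQ^i$, and put
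$$g(e)=1-\lambda^*\cdot\mu(e),\qquad H=\{\delta\in\mathbb R^J:\delta\cdot\mu^i=0\text{ for all }i\}.$$
Hypothesis $m$ is *regular* if these objects can be chosen so that (R1) holds and, when $H\ne\{0\}$, so do (R2) and (R3).

**(R1)** The restrictions $\mu^i_J$ are linearly independent. For some strictly positive probability vector $w^*$, the vector $\mu(w^*)$ equals $I$ on $J$ and exceeds $I$ off $J$.

**(R2)** For $\lambda\in\mathbb R^J$ near $\lambda^*$ there are experiments $a_i(\lambda)$, with $a_i(\lambda^*)=a_i$ and with moments Lipschitz in $\lambda$. The functions $h_i(\lambda)=\lambda\cdot\mu(a_i(\lambda))$ are $C^3$, have gradients $\mu(a_i(\lambda))_J$, and satisfy $h=\max_ih_i$. Each Hessian $A^i=\nabla^2h_i(\lambda^*)$ is positive definite on $H$.

**(R3)** For every $e$ there is a probability vector $w$ with $|\mu(e)-\mu(w)|+|Q(e)-Q(w)|\le C\sqrt{g(e)}$.

Conditions (R2) and (R3) express that $\lambda^*\cdot\mu$ has finitely many nondegenerate maxima among deterministic quantizers.

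Put $A(w)=\sum w_iA^i$. In inverses and traces, $A(w)$ and $Q(w)$ are restricted to $H$ as quadratic forms. A *schedule* is a measurable function $w(\cdot)$ whose values are probability vectors in $\mathbb R^s$. Write $W(t)=\int_0^tw$, and define
$$G(t)=\inf_{w(\cdot)}\int_0^t\tfrac12\operatorname{tr}\big[(\mathrm{Id}+A(W(u)))^{-1}Q(w(u))\big]\,du,\qquad b=\lim_{t\to\infty}\frac{G(t)}{\log t}.$$
Set $b=0$ if $H=\{0\}$.

**Theorem 2.** Assume $(A_4)$ and that every hypothesis is regular. Then the limits $b_m$ exist, and
$$\mathcal R^*(c)=c\sum_m\pi_m\Big[\frac L{I_m}+b_m\log L\Big]+O(c).$$
The test built in Lemma 3 and Section 5.3 attains this expansion. If $s=1$, then $b=\frac12\operatorname{tr}[(A^1)^{-1}Q^1]$. If $\dim H=1$, then $b=\min_iQ^i/(2A^i)$.

The case $H=\{0\}$ is essentially the nondegenerate situation of [9,10], and I claim no novelty for it. The regular case with $H\neq\{0\}$ cannot occur with finitely many deterministic quantizers, because $h$ is then piecewise linear.

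### The number of stages

A family of tests has *$k$ main stages* under $P_m$ if there are stopping times $N_0\le\dots\le N_k=N$ with two properties. First, $N_0/L\to0$ in probability. Second, one experiment, chosen at time $N_i$, is used throughout $(N_i,N_{i+1}]$. The two-stage tests of [1], with independent randomization at each step, have $k=1$.

**Theorem 3.** Assume $(A_4)$, and let $m$ be regular with $b_m>0$. For every family with $k$ main stages under $P_m$ there is $\eta>0$ such that, for small $c$,
$$\mathcal R\ge cL\sum_j\pi_j/I_j+\eta\,cL^{1/(k+1)}.$$

**Corollary 4.** Consider example HT2 of [1]: one sensor, binary messages, and unit-variance normal data with mean $-\frac12$, $0$ or $\frac12$. All three hypotheses are regular. The middle one has $b>0$ and the others have $b=0$. Hence our test is within $O(c)$ of the Bayes risk, while the two-stage test of [1] exceeds it by at least a constant times $c\sqrt L$.

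The proofs also give frequentist versions. Among tests with $P_j(\hat m=i)\le c$ for all $i\ne j$, the least possible $E_mN$ is the $m$-th bracket in Theorem 1 or 2, up to $o(\sqrt L)$ or $O(1)$ respectively. One test attains this for all $m$.

## 3. Reduction to one hypothesis

Constants $C$ do not depend on $c$. Put $T=L/I$ and $V(x)=\max_{\lambda\in\Lambda}\lambda\cdot x$.

**Lemma 1.** Assume $(A_p)$ with $p\ge2$.

(i) The variables $|\xi|^p$ are uniformly integrable over all experiments. The set $\mathcal P$ is compact and convex, and $I>0$.

(ii) We have $V(\mathbf 1)=1/I$ and $|x^+|/C\le V(x)\le C|x^+|$. If $V(x)>0$, some experiment has $\mu(e)\ge x/V(x)$.

*Proof.* (i) Let $\ell_j$ be the raw log-likelihood ratio. Then $e^{-\xi_j}$ is the conditional mean of $e^{-\ell_j}$ given the message. By Jensen's inequality, $\xi_j^+$ is at most the conditional mean of $\ell_j^+$. Also $P(\xi_j\le-t)\le e^{-t}$. These two facts give uniform integrability.

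The tuples of message distributions of deterministic quantizers form a compact set [14]. The moments are continuous on this set. Indeed, a limiting cell either has positive probability under all hypotheses or has probability zero under all, and cells of the second kind contribute $o(1)$ by uniform integrability. So $\mathcal P$ is the convex hull of a compact set. Mixing quantizers that separate $m$ from each $j$ gives $I>0$.

(ii) The set $\Lambda$ is bounded and contains small multiples of the coordinate vectors, which gives the two-sided bound. If no $\mu(e)$ dominates $x/V(x)$, separation gives a nonzero $\lambda\ge0$ with $\lambda\cdot x>V(x)h(\lambda)$. This contradicts $\lambda/h(\lambda)\in\Lambda$. Taking $x=\mathbf 1$ gives $V(\mathbf 1)\ge1/I$. The reverse inequality follows from $h(\lambda)\ge I\lambda\cdot\mathbf 1$. ∎

For a sampling rule $e_1,e_2,\dots$ put
$$Z_n=\sum_{i\le n}\xi^{(i)},\qquad X_n=L\mathbf 1-Z_n,\qquad S_n=Z_n-\sum_{i\le n}\mu(e_i),$$
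where $\xi^{(i)}$ is the increment at time $i$. For a stopping time with $EN<\infty$, define the *excess*
$$\mathcal E=E[N+2V(X_N)]-T.$$
For $\lambda\in\Lambda^*$ let $g_\lambda=1-\lambda\cdot\mu\ge0$. Wald's identity gives
$$\mathcal E=E\sum_{n\le N}g_\lambda(e_n)+E[2V(X_N)-\lambda\cdot X_N].\tag{1}$$
The last integrand dominates both $V(X_N)$ and $|\lambda\cdot X_N|$. In particular $\mathcal E\ge0$.

Since $V$ is sublinear and $V(\mu(e))\le1$, the process $n+V(X_n)$ is a submartingale. So for every stopping time $\tau\le N$,
$$T+\mathcal E\ge E[\tau+V(X_\tau)+V(X_N)].\tag{2}$$

**Lemma 2.** Tests with $\mathcal R=O(cL)$ satisfy $\mathcal R/c\ge\sum_m\pi_m(T_m+\mathcal E_m)-C$. Tests with all $P_j(\hat m=i)\le c$, $i\neq j$, satisfy $E_mN\ge T_m+\mathcal E_m-C$.

*Proof.* A change of measure gives $P_j(\hat m=m)=cE_m[e^{X_{N,j}};\hat m=m]$. Also
$$2\pi_mV(x)\le C+\sum_{j\ne m}\pi_j\omega_{jm}e^{x_j}.$$
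These two facts handle the event $\{\hat m=m\}$ in both claims. Its complement has $P_m$-probability $O(cL)$. Since $P_m(Z_{N,j}\le-t)\le e^{-t}$, we have $E_mV(X_N)^2=O(L^2)$. By Cauchy–Schwarz, $E_m[V(X_N);\hat m\ne m]=o(1)$. ∎

For upper bounds, a *verifier* for $m$ is a sampling rule together with a stopping time $\tau$ at which $X_\tau\le0$. The *separation* of an experiment is
$$\gamma(e)=\min_j\big(1-Ee^{-\xi_j/2}\big)=\tfrac12\min_jE\big(1-e^{-\xi_j/2}\big)^2.$$
Fix a maximin experiment $e^*$, so that $\gamma(e^*)>0$. To *finish* means to repeat $e^*$ until $X\le0$. Under $e^*$ we have $P(Z_{n,j}<x_j)\le e^{x_j/2}(1-\gamma(e^*))^n$. Hence
$$\text{finishing from }x\text{ takes expected time at most }C(1+|x^+|).\tag{3}$$

**Lemma 3.** Suppose each hypothesis $j$ has a verifier whose $l$-th experiment always has separation at least a deterministic number $\gamma_{j,l}\in[0,1)$. Then there is a test with $P_j(\hat m=m)\le c$ for all $j\ne m$, and
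$$E_mN\le E_m\tau_m+\sum_{j\ne m}\sum_{k\ge0}\prod_{l\le k}(1-\gamma_{j,l}).\tag{4}$$

*Proof.* At each time, find a hypothesis of maximum likelihood given all the data, and advance its verifier by one step. Each verifier sees only the observations it requested. When a verifier stops, announce its hypothesis.

In law, this is the same as giving each verifier its own independent data stream. So verifier $m$ uses at most $E_m\tau_m$ steps on average under $P_m$. Under $P_j$, its own $e^{Z_{n,j}}$ is a mean-one martingale, so it stops with probability at most $e^{-L}$.

For $j\neq m$, let $Y_n$ be the square root of the likelihood ratio of $j$ to $m$, based on all the data. Let $k(n)$ count the steps given to verifier $j$. Then $Y_n/\prod_{l\le k(n)}(1-\gamma_{j,l})$ is a $P_m$-supermartingale. Verifier $j$ is advanced only when $Y_n\ge1$. By the maximal inequality, it receives a $(k+1)$-th step with probability at most $\prod_{l\le k}(1-\gamma_{j,l})$. Sum over $k$ and $j$. ∎

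Our verifiers begin with a *burn-in* of $\lceil L^{1/4}\rceil$ uses of $e^*$. The double sum in (4) is then $O(1)$ in each of two cases:

- only $e^*$ is used after time $CL$;
- every experiment has separation at least $1/(CL)$.

It therefore suffices to bound $\mathcal E$ from below and to construct verifiers of one of these two kinds.

## 4. Proof of Theorem 1

### Lower bound

We show $\liminf\mathcal E/\sqrt T\ge\kappa$. We may pass to a subsequence attaining the liminf and assume $\mathcal E=O(\sqrt T)$. Then $E|S_N|^2\le C\,EN=O(T)$. For $\lambda\in\Lambda^*$,
$$\lambda\cdot X_N=T-N+\sum_{i\le N}g_\lambda(e_i)-\lambda\cdot S_N.\tag{5}$$
With (1), this gives $E|N-T|=O(\sqrt T)$.

Continue sampling with $e^*$ after time $N$, and let $n=\lfloor T\rfloor$. Then $E|S_N-S_n|^2\le CE|N-n|=O(\sqrt T)$. Drop the nonnegative sum in (5) and maximize over $\lambda$ to get
$$\mathcal E\ge E\sigma(-S_n)-O(T^{1/4}).$$
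Moreover, $E|X_N^+|\le C\mathcal E$. So $\sum_{i\le n}\mu(e_i)\ge L\mathbf 1-O_P(\sqrt T)$.

On $0\le t\le1$, consider the three processes
$$\frac1n\sum_{i\le nt}\mu(e_i),\qquad\frac1n\sum_{i\le nt}Q(e_i),\qquad-\frac{\Pi_0S_{\lfloor nt\rfloor}}{\sqrt n}.$$
The first two have steps of size $O(1/n)$. The third is a martingale whose bracket has steps of size $O(1/n)$, and it satisfies Lindeberg's condition by Lemma 1. So the triple is tight, with continuous limits [15, Chapter VI]. The squares of the third process are uniformly integrable, as one sees by splitting each increment into a bounded part and a part small in $L^2$.

Since $(\lambda'-\lambda)\cdot\mu=g_\lambda-g_{\lambda'}$, equation (1) gives $E\sum_{i\le n}|\Pi_0\mu(e_i)|^2=O(\sqrt T)$. So projected second moments and projected covariances have the same limit.

In any subsequential limit, the first two processes are Lipschitz. Their derivative $(\mu_t,Q_t)$ lies in the compact convex set $\mathcal P$, and $\int_0^1\mu_t\,dt\ge I\mathbf 1$. The third is a continuous martingale with bracket $\int\Pi_0Q_t\Pi_0\,dt$. On an extension of the space it equals $\int(\Pi_0Q_t\Pi_0)^{1/2}dB_t$ [16, Theorem 3.4.2].

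For fixed $\lambda\in\Lambda^*$, the function $\sigma(y)-\lambda\cdot y$ is nonnegative, continuous, and depends only on $\Pi_0y$. The linear part has mean zero. Fatou's lemma now gives $\liminf E\sigma(-S_n)/\sqrt n\ge\kappa$.

### Upper bound

Fix $0<\varepsilon<1/4$.

*Step 1: a piecewise constant control.* Take a nearly optimal control and divide $[0,1]$ into equal intervals. Replace the control by its average on each interval, and delay the result by one interval. Use the moments of $e^*$ on the vacated first interval.

The new control is adapted and $\mathcal P$-valued, and the time average of its $\mu$ is at least $I\mathbf 1$. As the mesh tends to zero, its stochastic integral converges in $L^2$ to the original one, by Lebesgue differentiation.

After rescaling time we obtain a number $k$, random pairs $p_i=(\bar\mu_i,\bar Q_i)\in\mathcal P$, and standard normal vectors $\zeta_i$, for $i\le k$. Each $\zeta_i$ is independent of $(p_1,\dots,p_i,\zeta_1,\dots,\zeta_{i-1})$, and
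$$\frac1k\sum_i\bar\mu_i\ge I\mathbf 1,\qquad E\sigma\Big(k^{-1/2}\sum_i(\Pi_0\bar Q_i\Pi_0)^{1/2}\zeta_i\Big)\le\kappa+\varepsilon.$$
The first inequality forces $\lambda\cdot\bar\mu_i=1$ for all $\lambda\in\Lambda^*$. Hence $\Pi_0\bar\mu_i=0$.

*Step 2: simulating the control.* After the burn-in, run $k$ blocks of length $n=\lfloor(1-\varepsilon)T/k\rfloor$. In block $i$, draw $p_i$ from its conditional law given the earlier $p$'s and $\zeta$'s. Use an experiment with those moments, and let $S^{(i)}$ be the centered block sum.

Then generate a conditionally standard normal $\zeta_i$, using an optimal $L^1$ coupling of $-\Pi_0S^{(i)}/\sqrt n$ with $(\Pi_0\bar Q_i\Pi_0)^{1/2}\zeta_i$. The experiments and couplings can be selected measurably. The $p$'s and $\zeta$'s have the prescribed joint law. The mean coupling error tends to zero, by the central limit theorem and dominated convergence. So $S=\sum_iS^{(i)}$ satisfies
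$$E\sigma(-S)\le(\kappa+\varepsilon)\sqrt T+o(\sqrt T),\qquad E|S|^2=O(T).$$

Put $t=T-kn\sim\varepsilon T$. The state after the blocks satisfies $X\le tI\mathbf 1-S$, up to a burn-in term of $L^2$ norm $O(L^{1/4})$. The directional derivative of the Lipschitz function $V$ at $\mathbf 1$ is $\sigma$. So $V(tI\mathbf 1+y)=t+\sigma(y)+o(|y|)$ as $|y|/t\to0$, and the error is always $O(|y|)$. Thus $v=V(X)$ satisfies
$$Ev\le t+(\kappa+\varepsilon)\sqrt T+o(\sqrt T).$$

*Step 3: correction.* If $0<v\le T$, use an experiment with $\mu\ge X/v$ for $\lceil v\rceil$ steps. The state is then at most a centered sum of $\lceil v\rceil$ terms. By (3), finishing takes expected time at most $C(1+\sqrt v)$.

Otherwise, finish immediately. Since $E((v-t)^+)^2=O(T)$, we have $E[v;v>T]=O(1)$. Altogether,
$$E\tau\le T+(\kappa+C\sqrt\varepsilon)\sqrt T+o(\sqrt T).$$
Only $e^*$ is used after time $3T$. Apply Lemma 3 and let $\varepsilon\downarrow0$.

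### Closed forms

For any admissible control, $\int_0^1(\mu_t,Q_t)\,dt$ is the moment pair of a maximin experiment.

In case (a), the terminal bracket is the deterministic matrix $\Sigma$. The complex exponential martingale then shows that the terminal value is $N(0,\Sigma)$.

In case (b), $\sigma(y)=\lambda^0\cdot y+((\lambda^1-\lambda^0)\cdot y)^+$. The scalar martingale inside the positive part is a Brownian motion at a bounded stopping time that is at least $v$. Its expected positive part is therefore at least $\sqrt{v/(2\pi)}$. A constant control gives equality. ∎

## 5. Proof of Theorem 2

### 5.1 Preliminaries

**Lemma 4.** We have $G(t)=b\log(1+t)+O(1)$. If $\mathrm{Id}$ in the definition of $G(t)$ is replaced by a symmetric matrix with eigenvalues in $[r/C,Cr]$, the infimum becomes $b\log(1+t/r)+O(1)$, uniformly in $r$ and $t$.

*Proof.* For $r=1$ the replacement changes the integrand by $O((1+u)^{-2})$. By scaling, the modified infimum for general $r$ is $G(t/r)+O(1)$.

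Splitting a schedule at time $t$ therefore gives $G(t+tt')=G(t)+G(t')+O(1)$ for $t,t'\ge1$. The integrand is $O(1/(1+u))$, so $G(t+tt')=G(tt')+O(1)$. Thus the nondecreasing function $x\mapsto G(e^x)$ is additive up to a bounded error. It stays within a constant of $\lim_n2^{-n}G(e^{2^nx})$, which is additive and monotone, hence linear. ∎

The formula for $s=1$ is immediate. If $\dim H=1$ and $\beta=\min_iQ^i/A^i$, then $Q(w)\ge\beta A(w)$. The integral is thus at least $\frac\beta2\log(1+A(W(t)))$, with equality for a minimizing constant schedule. So $b=\beta/2$.

**Coordinates.** Choose $\rho_i\in\mathbb R^J$ with $\rho_i\cdot\mu^k=1_{i=k}$ and $\sum_i\rho_i=\lambda^*$. This is possible because (R1) forces $\lambda^*\cdot\mu^k=1$ for all $k$. Let $\Pi$ be the orthogonal projection onto $H$. For a state $x$, put
$$R_i=\rho_i\cdot x,\qquad r=\sum_iR_i=\lambda^*\cdot x,\qquad y=\Pi x.$$
The pair $(R,y)$ determines $x_J$. Initially $R=Tw^*$ and $y=0$. One can think of $R_i$ as the number of remaining uses of $a_i$. Write
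$$f(R,w)=\tfrac12\operatorname{tr}[A(R)^{-1}Q(w)].$$

**Truncation.** Call a step *large* if $|\xi|>r^{2/3}$. Let $\hat\xi=0$ for a large step and $\hat\xi=\xi$ otherwise. By the fourth-moment bound,
$$E[|\xi|^q;\text{ large}]\le Cr^{-2(4-q)/3},\qquad q=0,1,2.\tag{6}$$
Below, $r_0$ is a sufficiently large constant.

### 5.2 Lower bound

We prove $\mathcal E\ge b\log T-C$. By (1) we may assume $H\ne\{0\}$. The idea is to replace the fixed multiplier $\lambda^*$ by one that moves against the noise.

By the implicit function theorem, there are $C^3$ functions $\varphi_i$ near $0\in H$ such that
$$\lambda(\delta)=\lambda^*+\delta-\sum_i\varphi_i(\delta)\rho_i$$
satisfies $h_k(\lambda(\delta))=1$ for all $k$. Thus $\lambda(\delta)\in\Lambda$. Differentiation gives $\varphi_i(0)=0$, $\nabla\varphi_i(0)=0$ and $\nabla^2\varphi_i(0)=A^i$.

Fix $\eta>0$ so small that $A(R)$ has eigenvalues of order $r$ on the set $\mathcal K=\{r\ge1,\ \min_iR_i\ge-\eta r\}$. On $\mathcal K$ define
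$$F(R)=\sup_{t\ge0,\ w(\cdot)}\Big\{b\log(r+t)-\int_0^tf(R+W(u),w(u))\,du\Big\}.$$
This function has three properties.

- **(F1)** $b\log r\le F(R)\le b\log r+C$. This follows by taking $t=0$ and from Lemma 4.
- **(F2)** $F(R-w)\ge F(R)-f(R,w)-Cr^{-2}$ for probability vectors $w$ with $R-w\in\mathcal K$. To see this, prepend $w$ to a schedule for unit time.
- **(F3)** Each function of $R$ inside the supremum has gradient $O(1/r)$ and Hessian $O(1/r^2)$, uniformly. This follows by differentiating under the integral.

Consider the region
$$r\ge r_0,\qquad\min_iR_i\ge-r^{3/4},\qquad|\delta|\le r^{-1/3}.\tag{7}$$
Start from $\delta_0=0$. While (7) holds, update $\delta$ by
$$\Delta\delta=-A(R)^{-1}\Pi(\hat\xi-E\hat\xi).$$
In one-step calculations, expectations are conditional on the past and the chosen experiment. Note that $|\Delta\delta|\le Cr^{-1/3}$ and $E|\Delta\delta|^2\le Cr^{-2}$.

Let $\tau$ be the earliest of $N$, the first large step, and the first exit from (7). For $n\le\tau$ put
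$$Y_n=n+\lambda(\delta_n)\cdot X_n+\Psi_n,\qquad\Psi=F(R)-|\delta|^2r^{3/4}+r^{-1/10},$$
except that $\Psi_\tau=0$ after a large step. Any other step from (7) stays in $\mathcal K$.

**Claim 1: $Y_{n\wedge\tau}$ is a submartingale.**

Let $g'=1-\lambda(\delta)\cdot\mu(e)\in[0,1]$ and $\theta=\sqrt{g'}+r^{-1/6}$. Since $g\le g'+C|\delta|$, condition (R3) gives $w$ with $\mu(e)=\mu(w)+O(\theta)$ and $Q(e)=Q(w)+O(\theta)$. As $\Pi\mu(w)=0$, the covariance of $\Pi\hat\xi$ on $H$ is $Q(w)+O(\theta)$.

The drift of $n+\lambda(\delta_n)\cdot X_n$ is $g'+E[\Delta\lambda]\cdot X-E[\Delta\lambda\cdot\xi]$. Because $E\Delta\delta=0$, Taylor's formula gives
$$E[\Delta\lambda]\cdot X=-\sum_iR_iE\Delta\varphi_i=-f(R,w)+O(\theta/r).$$
Because $|\Delta\varphi_i|\le Cr^{-1/3}|\Delta\delta|$,
$$-E[\Delta\lambda\cdot\xi]=2f(R,w)+O(\theta/r).$$
So this drift equals $g'+f(R,w)+O(\theta/r)$.

We compute the drift of $\Psi$ with $\hat\xi$ in place of $\xi$. By (6) and (F1), resetting $\Psi$ after a large step lowers it by at most $Cr^{-8/3}\log r$. There are three terms.

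- The new $R$ is $R-w+\zeta$, where $E\zeta=O(\theta)$ and $E|\zeta|^2\le C$. By (F2) and (F3), the drift of $F$ is at least $-f(R,w)-C\theta/r$.
- The drift of $|\delta|^2r^{3/4}$ is
$$|\delta|^2E\Delta(r^{3/4})+2E[\delta\cdot\Delta\delta\;\Delta(r^{3/4})]+E[|\Delta\delta|^2(r+\Delta r)^{3/4}]\le Cr^{-5/4}.$$
For the first summand we used concavity and $E\Delta r\le Cr^{-2}$.
- By convexity, the drift of $r^{-1/10}$ is at least $\frac1{10}r^{-11/10}(1-g'-Cr^{-1/3})$.

The terms $f(R,w)$ cancel. The total drift is at least
$$g'-C\sqrt{g'}/r+\tfrac1{10}r^{-11/10}(1-g')-Cr^{-7/6}.$$
This is nonnegative for $r\ge r_0$, because $C\sqrt{g'}/r\le g'/2+C'r^{-2}$ and $7/6>11/10$.

**Claim 2: $Y_\tau\le\tau+V(X_\tau)+V(X_N)+C$.**

We always have $\lambda(\delta)\cdot X\le V(X)$. This settles the case of a large step. It also settles the cases $r<r_0$ and $|\delta|>r^{-1/3}$, since $\Psi\le C$ there. If $\tau=N$ and (7) still holds, then $\Psi\le r+C\le V(X_N)+C$.

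In the remaining case, $r\ge r_0$, $|\delta|\le r^{-1/3}$ and some $R_i<-r^{3/4}$. Put
$$\lambda'=\lambda(\delta)-r^{-1/3}\rho_i-C_1r^{-2/3}\lambda^*.$$
At $\lambda(\delta)$ we have $\nabla h_k\cdot\rho_i\ge-Cr^{-1/3}$ and $\nabla h_k\cdot\lambda^*\ge\frac12$. Choosing first $C_1$ and then $r_0$ large gives $h_k(\lambda')\le1$ for all $k$. Hence $\lambda'\in\Lambda$, and
$$V(X)-\lambda(\delta)\cdot X\ge r^{5/12}-C_1r^{1/3}\ge\Psi-C.$$
This proves Claim 2.

Finally, $Y_{n\wedge\tau}$ is bounded above by the integrable variable $C(L+N+\sum_{i\le N}|\xi^{(i)}|)$. The reverse Fatou lemma gives $EY_\tau\ge Y_0\ge T+b\log T$. Claim 2 and (2) yield $\mathcal E\ge b\log T-C$.

### 5.3 Upper bound

We construct a verifier with mean duration at most $T+b\log T+C$. Take $e^*=\sum w_i^*a_i$. If $H=\{0\}$, read $y=\delta=0$ and $f=0$ throughout, and use the constant schedule $w^*$.

**A reference curve.** Take a schedule within 1 of optimal for $G(T)$. Keep it up to time $T\min_iw_i^*/4$. Then join $W$ linearly to $Tw^*/2$ at time $T/2$, and use $w^*$ afterwards. This changes the cost on $[0,T]$ by $O(1)$.

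Let $\psi$ be a smooth even probability density supported in $[-\frac12,\frac12]$. For $t\ge1$ put
$$\bar W(t)=\int W(t+vt^{9/10})\psi(v)\,dv,\qquad\Gamma(t)=(1-t^{-1/10})\bar W(t)+t^{9/10}w^*.$$
Direct calculation gives
$$\sum_i\Gamma_i(t)=t,\qquad\Gamma'\ge\tfrac9{10}t^{-1/10}w^*,\qquad|\Gamma''|\le Ct^{-9/10},\qquad|\Gamma-W|\le Ct^{9/10}.$$
Also $\Gamma(t)=tw^*$ for $t\ge2T/3$, once $T$ is large.

We have $f(\Gamma,w)-f(W,w)=O(t^{-11/10})$. Since $f$ is linear in its second argument, integration by parts gives $\int_1^Tf(\Gamma,\Gamma'-w)=O(1)$. By Lemma 4,
$$\int_1^Tf(\Gamma,\Gamma')\,dt\le b\log T+C.\tag{8}$$

**The verifier.** Let $\varepsilon>0$ be a small constant, chosen before $r_0$. Define
$$u=\frac{R-\Gamma(r)}r,\qquad\Theta(r)=A(\Gamma(r))^{-1},\qquad\delta=\Theta(r)y,\qquad z=(\varepsilon u,\delta).$$
The *tube* is the set where $r\ge r_0$ and $|z|\le r^{-1/8}$.

Perform the burn-in. If its centered sum has norm above $\sqrt T$, finish at once. Otherwise use the experiment
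$$\sum_iw_i\,a_i(\lambda^*+\delta),\qquad w=\Gamma'(r)+u,$$
recomputed at each step, until the state leaves the tube or a large step occurs. Then finish. Let $\tau'$ be the time at which finishing begins.

In the tube, $w$ is a probability vector with entries at least $T^{-1/10}/C$. For each $j$, some $a_i(\lambda^*+\delta)$ has $\mu_j\ge I/2$. The second-moment bound then gives $P(\xi_j\ge I/4)\ge1/C$ for that experiment. So the separation is at least $T^{-1/10}/C$, and the double sum in (4) is $O(1)$.

**A potential.** Define
$$U(x)=r+\tfrac12y^\top\Theta(r)y+\int_1^rf(\Gamma,\Gamma')\,dt+r^{7/4}|z|^4-r^{-1/10}.$$
We claim that in the tube
$$EU(x-\hat\xi)-U(x)\le-1-\tfrac1{20}r^{-11/10}.\tag{9}$$

By (R2), the chosen experiment satisfies
$$\Pi\mu=A(w)\delta+O(|\delta|^2),\qquad g=\tfrac12\delta^\top A(w)\delta+O(|\delta|^3),$$
$$R(\mu)=w+O(|\delta|),\qquad Q=Q(\Gamma')+O(|z|).$$
Let $\partial$ denote the derivative in the direction $-\mu$. Then $\partial r=-(1-g)$, and
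$$\partial u=\frac{(1-g)w-R(\mu)}r=O\Big(\frac{|\delta|}r\Big),\qquad\partial\delta=\Theta\big[(1-g)A(\Gamma')\delta-\Pi\mu\big]=O\Big(\frac{|z|^2}r\Big).$$
The constant in the first estimate does not depend on $\varepsilon$. So we can arrange $|\partial z|\le|z|/(8r)$.

For the Taylor remainders we use
$$\nabla z=O(r^{-1}),\quad\nabla^2z=O(r^{-19/10}),\quad\Theta'=O(r^{-2}),\quad\Theta''=O(r^{-29/10}).$$
Between $x$ and $x-\hat\xi$, the norm of $z$ is at most $|z(x)|+C|\hat\xi|/r\le2r^{-1/8}$. Since $|\nabla U|\le Cr^{3/8}$, replacing $E\hat\xi$ by $\mu$ in the first-order terms costs $O(r^{-13/8})$, by (6). The five terms of $U$ then contribute as follows, with $f=f(\Gamma,\Gamma')$.

| Term | First order | Expected remainder |
|---|---|---|
| $r$ | $-1+g$ | $0$ |
| $\frac12y^\top\Theta y$ | $-g+O(\lvert z\rvert^3)$ | $f+O(\lvert z\rvert/r+r^{-2})$ |
| $\int_1^r f$ | $-f+O(\lvert z\rvert^2/r)$ | $O(r^{-19/10})$ |
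| $r^{7/4}\lvert z\rvert^4$ | $\le-r^{3/4}\lvert z\rvert^4$ | $O(r^{-1/4}(\lvert z\rvert^2+r^{-2}))$ |
| $-r^{-1/10}$ | $-\frac1{10}(1-g)r^{-11/10}$ | $\le0$ |

In the second row, the first-order term is $-\delta\cdot\Pi\mu+\frac12(1-g)\delta^\top A(\Gamma')\delta$.

With $\nu=|z|\sqrt r$, the sum is at most
$$-1-\tfrac1{10}(1-g)r^{-11/10}+r^{-5/4}(-\nu^4+C\nu^3+C).$$
The polynomial in $\nu$ is bounded above, so (9) follows.

**Exit from the tube.** Let $K$ be any constant, fixed before $r_0$. After an exit that is not a large step, $|x_J|\le Cr$, and either $r<r_0$ or $U\ge r^{5/4}$. In both cases $K|x_J|\le U+C$.

After a large step, replace $U$ by $K|x_J|$. By (6), this raises the drift by at most $CKr^{-5/3}$, which (9) absorbs. So, from the end of the burn-in until $\tau'$, the modified process $n+U(X_n)$ is a nonnegative supermartingale.

Let $S$ be the centered burn-in sum. If $|S|\le\sqrt T$, then $|z|=O(T^{-1/2})$ after the burn-in, and (8) gives
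$$\lceil L^{1/4}\rceil+U\le T-\lambda^*\cdot S+b\log T+C.$$
Since $E|S|^4=O(\sqrt T)$, we have $E[T+|S|;\,|S|>\sqrt T]=o(1)$. Therefore
$$E[\tau'+K|(X_{\tau'})_J|]\le T+b\log T+C.\tag{10}$$

**Coordinates outside $J$.** For $j\notin J$, let $v_j(x)=x_j-\sum_iR_i\mu^i_j+\eta r$. By (R1), we can choose $\eta>0$ so that $v_j(L\mathbf 1)\le-\eta T$. Since $v_j(\mu^i)=\eta$, every experiment used has $v_j(\mu)\ge0$, once $r_0$ is large. Thus $v_j(X_{\tau'})\le-\eta T-v_j(S_{\tau'})$, and
$$Ev_j(X_{\tau'})^+\le\frac{E\,v_j(S_{\tau'})^2}{\eta T}\le\frac{C\,E\tau'}T=O(1).$$
Finally, $|x^+|\le C|x_J|+\sum_{j\notin J}v_j(x)^+$. For a suitable $K$, (3) and (10) show that the verifier has mean duration at most $T+b\log T+C$. Lemmas 2 and 3 complete the proof. ∎

## 6. Proof of Theorem 3

By Lemma 2 and $\mathcal E_j\ge0$, it suffices to rule out $\mathcal E=o(T^{1/(k+1)})$ along a subsequence. Suppose this happens. Choose $K=K(c)\ge1$ with $\mathcal E=o(K)$ and $K=o(T^{1/(k+1)})$. Let $r^{(i)}$ and $y^{(i)}$ be the coordinates of $X_{N_i}$.

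By (2) and Wald's identity, the nonnegative variable $V(X_{N_i})-r^{(i)}$ has mean at most $\mathcal E$. Together with (1), this shows that with probability tending to 1,
$$\sum_{n\le N}g(e_n)\le K,\qquad r^{(k)}\le K,\qquad V(X_{N_i})-r^{(i)}\le K\ \text{ for all }i.$$
Also $r^{(0)}\ge T/2$ with probability tending to 1, because $N_0=o_P(T)$.

By (R2), $(1-C|\delta|^2)\lambda^*+\delta\in\Lambda$ for small $\delta\in H$. Hence $V(x)-r\ge\delta\cdot y-C|\delta|^2r$. Suppose $V(x)-r\le K$ and $r\le t$, where $K=o(t)$. Then $r\ge-K$, and taking $|\delta|=\sqrt{K/t}$ gives $|y|\le C\sqrt{Kt}$.

Put $t_i=\frac12T^{1-i/(k+1)}$. Then $K=o(t_k)$ and $Kt_{i+1}=o(t_i)$. So with probability tending to 1, some stage $i<k$, with length $\ell$ and experiment $e$, satisfies
$$r^{(i)}\ge t_i,\qquad|r^{(i+1)}|\le t_{i+1},\qquad\ell g(e)\le K,\qquad|y^{(i+1)}|\le C\sqrt{Kt_{i+1}}.\tag{11}$$

We show that for each fixed $i$, (11) has probability $o(1)$. Condition on the start of the stage and put $n=\lfloor r^{(i)}\rfloor$. Extend the stage's data to an infinite i.i.d. sequence with centered sums $S'$. All estimates below are uniform over $r^{(i)}\ge t_i$ and $e$.

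We have $r^{(i)}-r^{(i+1)}=\ell-\ell g+\lambda^*\cdot S'_\ell$. Kolmogorov's inequality on dyadic blocks gives $\sup_l|S'_l|/(l+n)\to0$ in probability. So, outside an event of probability $o(1)$, (11) forces $\ell=n(1+o(1))$.

We may therefore assume $g\le2K/n$. Then $|\Pi\mu|\le C\sqrt{K/n}$, by (R3). During the stage,
$$\tilde y=y-\frac{r\,\Pi\mu}{1-g}$$
is a mean-zero random walk.

Since $b>0$, no $Q^l$ vanishes on $H$: otherwise a constant schedule would have zero cost. By (R3), the steps of $\tilde y$ therefore have total variance bounded below. Their fourth moments are bounded.

On (11), $|\tilde y|=o(\sqrt n)$ at step $\ell$. By Kolmogorov's inequality the same holds at step $n$, outside an event of probability $o(1)$. By the Berry–Esseen theorem this has probability $o(1)$, whatever the starting point. This is the required contradiction. ∎

## 7. Proof of Corollary 4

Let $\theta=\frac12$. Write $\phi,\Phi$ for the standard normal density and distribution function, and $\mathrm{kl}$ for binary divergence. Put
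$$D(t)=\mathrm{kl}(\Phi(t),\Phi(t+\theta)),\qquad\chi=\frac{\phi}{\Phi(1-\Phi)}.$$
Differentiating in the shift gives
$$D(t)=\int_0^\theta\!\!\int_0^v\phi(t+u)\chi(t+v)\,du\,dv.$$

The normal hazard rate $\nu=\phi/(1-\Phi)$ is convex and satisfies $0<\nu'<1$ [17]. Also $\nu'(0)=2/\pi$. Hence $\chi(t)=\nu(t)+\nu(-t)$ is even and convex, and
$$(\log\chi)''(t)=-1+\nu'(t)+\nu'(-t)\le2/\pi.$$
In particular $0\le(\log\chi)'(v)\le v$ for $v\ge0$.

As a function of $t$, the logarithm of the integrand therefore has second derivative at most $-\alpha$, where $\alpha=1-2/\pi$. Its first derivative at $0$ lies in $[-\theta,\theta]$. It follows that
$$D(t)\le D(0)e^{\theta|t|-\alpha t^2/2}<1.42\,D(0),\tag{12}$$
$$\tfrac12\big(D(t)+D(-t)\big)\le D(0)e^{-\alpha t^2/2}\cosh\theta t\le D(0)e^{-t^2/20}.\tag{13}$$
Here $D(0)=-\frac12\log(4\Phi(\theta)\Phi(-\theta))\approx0.0793$.

**The middle hypothesis.** Let a cell of a nontrivial quantizer have probabilities $p=\Phi(t)$ and $p_\pm$ under the means $0$ and $\pm\theta$. By the Neyman–Pearson lemma, $\Phi(t-\theta)\le p_\pm\le\Phi(t+\theta)$.

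Suppose first that $p_+$ and $p_-$ lie on the same side of $p$. The nearer one has divergence at most $\mathrm{kl}(p,(p_++p_-)/2)$. By data processing and $\log\cosh x\ge x^2/2-x^4/12$, this is at most
$$\theta^2/2-E\log\cosh(\theta\zeta)\le\theta^4/4<D(0)/4,\qquad\zeta\sim N(0,1).$$
With (12), this gives $(\mu_++\mu_-)/2<0.84\,D(0)$.

Otherwise, after relabeling the cells, $p_-\le p\le p_+$. Then $\mu\le(D(t),D(-t))$, with equality for the half-line $(-t,\infty)$. By (13), $I=D(0)$, and the sign quantizer is maximin, as was observed numerically in [1]. So (R1) holds with $s=1$, $\lambda^*=(1,1)/(2I)$ and $H=\mathbb R(1,-1)$.

If $g$ is small, we are in the second case, and $2Ig$ is the sum of three nonnegative terms:
$$[2I-D(t)-D(-t)]+[D(t)-\mathrm{kl}(p,p_+)]+[D(-t)-\mathrm{kl}(p,p_-)].$$
The first gives $t=O(\sqrt g)$, by (13). The others give $p_\pm=\Phi(t\pm\theta)+O(g)$, by convexity of $\mathrm{kl}(p,\cdot)$. This proves (R3) for deterministic quantizers. Jensen's inequality extends it to mixtures.

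For $\lambda$ near $\lambda^*$, a maximizer of $\lambda\cdot\mu$ has small $g$. So $h(\lambda)$ is the maximum of $\lambda_+D(t)+\lambda_-D(-t)$ over $t$ near $0$. By (13), $D''(0)<0$, so the maximizing $t$ is a smooth function of $\lambda$. The second derivative of $h$ at $\lambda^*$ along $(1,-1)$ is $4ID'(0)^2/|D''(0)|$.

Put $\ell=\log(\Phi(\theta)/\Phi(-\theta))$. Then
$$D'(0)=(\Phi(\theta)-\tfrac12)\chi(\theta)-\phi(0)\ell\approx0.31596-0.32193\ne0.$$
So (R2) holds. For the sign quantizer $|\xi_+-\xi_-|=\ell$, and therefore
$$b=\frac{\ell^2\,|D''(0)|}{8D(0)D'(0)^2}>0.$$

**The outer hypotheses.** By the Neyman–Pearson lemma and (12), the largest divergence to the middle hypothesis is $\max_tD(t)$, and a half-line attains it. That half-line has strictly larger divergence to the far hypothesis. So (R1) holds with $|J|=s=1$ and $H=\{0\}$. Theorems 2 and 3 now give the corollary. ∎

**Remarks.**

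1. The square-root term also occurs in a variant of this example. Round the data to finitely many intervals, with $0$ as an endpoint. There are then finitely many quantizers, and those with $g=0$ have the moments of the sign quantizer. So $\Lambda^*$ is a proper segment, and $\kappa>0$ by Theorem 1(b).
2. In Corollary 4, $b\approx1.65\times10^3$. The gain over two-stage tests is asymptotic, and no gain is claimed at the value of $c$ simulated in [1].
3. For a model with all $\kappa_m=0$ that fails the hypotheses of Theorem 2, the second-order term is bounded here only by $o(c\sqrt L)$.
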